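# Pólya's conjecture for thin products and long products of arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wang proved Pólya's conjecture for $a\Omega_1\times\Omega_2$ when $\Omega_1$ is Lipschitz, $\Omega_2$ is piecewise smooth and $a$ is small. For factors of dimension at least two, we remove all regularity assumptions. We replace the smallness of $a$ by a scale-invariant geometric condition whose constant depends only on the dimensions. We also show that no thinness is needed when there are enough factors. One ingredient is a remainder of optimal order in the Berezin–Li–Yau and Kröger inequalities, valid for every open set of finite measure.

## 1. Introduction

A *domain* here is any nonempty open set $\Omega\subset\mathbb R^d$ of finite measure. It need not be bounded or connected. Let $H^D$ and $H^N$ be the operators of the form $\int|\nabla u|^2$ on $H^1_0(\Omega)$ and $H^1(\Omega)$. Let $N^{D/N}_\Omega(\lambda)\in[0,\infty]$ be the rank of $1_{[0,\lambda)}(H^{D/N})$. Put
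$$L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\Gamma(\gamma+1+d/2)},\qquad W_\Omega(\lambda)=L_{0,d}|\Omega|\lambda^{d/2}.$$
Pólya's conjecture is
$$N^D_\Omega(\lambda)\le W_\Omega(\lambda)\le N^N_\Omega(\lambda)\qquad\text{for all }\lambda>0.\tag{P}$$

### Previous results

(P) is known for tiling domains [Po, Ke] and for balls, annuli and shells [FLPS, Li, DS]. Recent preprints prove it for bounded simply connected planar domains: the Dirichlet inequality in [TW], and the Neumann inequality, for Lipschitz boundary, in [SN]. Further examples are in [FS, JL, HJLW]. Laptev [La] showed that a product satisfies (P) if one factor of dimension at least two does.

When no factor is known to satisfy (P), the best result we know is due to He and Wang [HW]:

> Let $\Omega_1,\Omega_2$ be bounded and of dimension at least two, with $\Omega_1$ Lipschitz and $\Omega_2$ piecewise smooth. Then $a\Omega_1\times\Omega_2$ satisfies (P) for $a<a_0(\Omega_1,\Omega_2)$.

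They also treat $\Omega_1=(0,1)$. He, Jiang, Lin and Wang [HJLW] added a second term to the Neumann inequality for Lipschitz $\Omega_1$ and smooth $\Omega_2$. These proofs use Seeley's sharp Weyl remainder on $\Omega_2$. For general Lipschitz domains the known remainder already loses a logarithm; see [JL]. (A further preprint on product domains is cited in [SN]. We have not seen it.)

### New results

**Theorem 1 (thin products).** For $d_1,d_2\ge2$ there is $\varepsilon=\varepsilon(d_1,d_2)>0$ with the following property. Let $\Omega_i\subset\mathbb R^{d_i}$ be domains, and suppose that for some $r>0$
$$|\Omega_1\cap B(x,r)|\le\varepsilon|B(x,r)|\ \text{ for all }x,\qquad |\{y\in\Omega_2:\operatorname{dist}(y,\partial\Omega_2)\le r\}|\le\varepsilon|\Omega_2|.$$
Then $\Omega=\Omega_1\times\Omega_2$ satisfies (P). More precisely, for all $\lambda>0$, with $\kappa=\min\{1,(r\sqrt\lambda)^{-1}\}$,
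$$N^D_\Omega(\lambda)\le(1-\kappa)W_\Omega(\lambda),\qquad N^N_\Omega(\lambda)\ge(1+\kappa)W_\Omega(\lambda).$$

Every domain $\Omega_2$ satisfies the second hypothesis for small $r$. Hence **$a\Omega_1\times\Omega_2$ satisfies (P) for small $a$, for any two domains of dimension at least two**. The threshold depends on $\Omega_1$ only through its dimension and volume. The theorem also covers factors $\Omega_1$ of any volume that are thin in just one direction.

**Theorem 2 (long products).** For every $d\ge2$ there is $M_0(d)$ such that every product of $M\ge M_0(d)$ domains, each of dimension between $2$ and $d$, satisfies (P).

Here the shapes and relative sizes of the factors are unrestricted. In particular, $\Omega^{M_0(d)}$ satisfies (P) for every domain $\Omega\subset\mathbb R^d$.

For the third theorem, write $\hat u(\xi)=\int ue^{-i\xi\cdot x}dx$. *All frequency integrals over $\mathbb R^d$ include the factor $(2\pi)^{-d}$.* Define
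$$m_\Omega(s)=\frac1{|\Omega|}\int\frac{|\xi|^2}{s+|\xi|^2}\,|\widehat{1_\Omega}(\xi)|^2\,d\xi\in(0,1).$$
Throughout, **in $\pm$ the upper sign refers to $H=H^N$ and the lower sign to $H=H^D$.**

**Theorem 3.** For every $d\ge1$ there is $c_d>0$ such that, for every domain $\Omega\subset\mathbb R^d$, every $\gamma\ge1$ and every $\lambda>0$,
$$\pm\left(\frac{\operatorname{Tr}(\lambda-H)_+^\gamma}{L_{\gamma,d}|\Omega|\lambda^{\gamma+d/2}}-1\right)\ge c_d\,m_\Omega(\lambda/\gamma).$$
Moreover, $m_\Omega(s)\ge c_d\min\{1,|\Omega|^{-1/d}s^{-1/2}\}$.

The relative order $\lambda^{-1/2}$ is optimal. It was known for Dirichlet conditions with $\gamma\ge3/2$ [We, GLW], and for Lipschitz domains [FL1]. For $\gamma=1$ and general bounded open sets, the best orders we know of are $\lambda^{-1}$ (Dirichlet [Me, GJL]) and $\lambda^{-2}$ (Neumann [GJL]).

When the thin factor is an interval, we weaken the piecewise smoothness in [HW] but still need some regularity.

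**Proposition 4.** If $\Omega\subset\mathbb R^d$, $d\ge2$, is a bounded Lipschitz domain, then $(0,a)\times\Omega$ satisfies (P) for small $a$.

We do not compute $\varepsilon$ or $M_0$, and we do not prove (P) for all products of two factors.

**Method.** We compare both Laplacians with one intermediate operator. For that operator we bound the variation of the Weyl remainder over any $k$ intervals by $C(km_\Omega)^{2/3}$. Because $2/3>1/2$, an argument of L. C. Young controls the interaction between the remainders of two factors without a logarithmic loss. This replaces Seeley's theorem.

## 2. Notation and thin sets

Constants $c,C>0$ depend only on the dimensions, unless stated otherwise. For a domain $\Omega$ put
$$V=|\Omega|,\quad n=N_\Omega/V,\quad w(s)=L_{0,d}s_+^{d/2},\quad \sigma=n-w,\quad m=m_\Omega(1).$$
A subscript $i$ refers to $\Omega_i$. The function $m_\Omega$ is convex and decreasing, $s\,m_\Omega(s)$ is increasing, and $m_{\ell\Omega}(s)=m_\Omega(\ell^2s)$.

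Functions on $\Omega$ are extended by zero, and $e_\xi=e^{i\xi\cdot x}1_\Omega$. Let $G>0$ be the convolution kernel of $R=(1-\Delta)^{-1}$ on $\mathbb R^d$. Since $\int G=1$,
$$Vm=\int_\Omega G*1_{\Omega^c}=\int_{\Omega^c}G*1_\Omega.\tag{1}$$
Fix a real Schwartz function $\phi$ with $0\le\hat\phi\le1$, $\hat\phi=1$ on $B(0,3)$ and $\hat\phi=0$ outside $B(0,4)$.

**Lemma 5.** Suppose $|\Omega\cap B(x,\rho)|\le\theta|B(x,\rho)|$ for all $x$.

(a) If $\rho\ge1$ and $\theta\le1/2$, then $m\ge c/\rho$.

(b) If $\rho\le1$, then $n^N(1/2)\ge c/\theta$. If also $\theta\le c$, then $n^D(1)=0$.

*Proof.* (a) The function $\alpha(y)=V^{-1}|\{x\in\Omega:x+y\notin\Omega\}|$ is subadditive. Its mean over $B(0,\rho)$ is at least $1/2$. With $j=\lceil\rho\rceil$, its mean over $B(0,\rho/j)$ is therefore at least $1/(2j)$. Since $\rho/j\in[1/2,1]$, (1) gives $m=\int G\alpha\ge c/\rho$.

(b) By covering, $|\Omega\cap B(x,1)|\le C\theta$, so $|\phi|*1_\Omega\le C\theta$. For $u\in L^2(\Omega)$, Cauchy–Schwarz gives $|\phi*u|^2\le C\theta\,|\phi|*|u|^2$. Hence
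$$\int_{|\xi|<3}|\hat u|^2d\xi\le C\theta\|u\|^2 .$$
For small $\theta$ this implies $H^D\ge1$.

Let $P=1_{[0,1/2)}(H^N)$. For $|\xi|<1/2$, the Rayleigh quotient of $e_\xi$ is below $1/4$, so $\|Pe_\xi\|^2\ge V/2$. Integrating in $\xi$ and expanding in an orthonormal basis of $\operatorname{Ran}P$ gives $cV\le C\theta\operatorname{rank}P$. ∎

Taking $\theta=1$ and scaling, we recover the bound
$$n^N(s)\ge cs^{d/2}\quad\text{for every domain.}\tag{2}$$

## 3. Proof of Theorem 3

First let $\gamma=1$. By scaling take $\lambda=1$. Put
$$\mathcal D=\pm\big(\operatorname{Tr}(1-H)_+-L_{1,d}V\big),\qquad \Theta=\int_{|\xi|>3}|\widehat{1_\Omega}|^2d\xi .$$
We show that $Vm\le C\Theta$ and $\Theta\le C\mathcal D$. As in [FL2], we keep the terms discarded in the classical proofs [LY, Kr, La]. Step 1 is reminiscent of Fourier tail bounds for Boolean functions [Bo].

**Step 1: $Vm\le C\Theta$.** Let $g=\phi*1_\Omega$ and $h=1_\Omega-g$. Then $\|h\|^2\le\Theta$ and $|g|+|\nabla g|\le C$. The function $g-g^2=h(g+1_\Omega-1)$ has Fourier support in $\overline{B(0,8)}$. Therefore
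$$\|(1-2g)\nabla g\|\le8\|g-g^2\|\le C\|h\|.$$
Since $|1-2g-2h|=1$ everywhere, it follows that $\|\nabla g\|\le C\|h\|$. Thus $Vm\le\|\nabla g\|^2+\Theta\le C\Theta$.

**Step 2: Dirichlet conditions.** Let $P=1_{[0,1)}(H^D)$. Plancherel's theorem gives $\operatorname{Tr}(1-H)_+=\int(1-|\xi|^2)\|Pe_\xi\|^2d\xi$. Since $L_{1,d}=\int(1-|\xi|^2)_+d\xi$,
$$\mathcal D=\int_{|\xi|<1}(1-|\xi|^2)\|(1-P)e_\xi\|^2d\xi+\int_{|\eta|>1}(|\eta|^2-1)\|Pe_\eta\|^2d\eta .$$
Now write
$$\widehat{1_\Omega}(\eta-\xi)=\langle e_\eta,(1-P)e_\xi\rangle+\langle Pe_\eta,e_\xi\rangle .$$
Integrate the squared modulus over $|\xi|<1/2$, $|\eta|>2$. Use Plancherel in $\eta$ for the first term and in $\xi$ for the second. This gives $c\Theta\le C\mathcal D$.

**Step 3: Neumann conditions.** We may assume $\mathcal D<\infty$. Let $A=(H-1)_+^{1/2}$ and $B=(1-H)_+^{1/2}$. Since $e_\xi\in H^1(\Omega)$,
$$(\xi\cdot\eta-1)\widehat{1_\Omega}(\eta-\xi)=\langle Ae_\eta,Ae_\xi\rangle-\langle Be_\eta,Be_\xi\rangle .\tag{3}$$
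The case $\eta=\xi$ and the identity $\operatorname{Tr}B^2=\int\|Be_\xi\|^2d\xi$ give
$$\mathcal D=\int_{|\xi|<1}\|Ae_\xi\|^2d\xi+\int_{|\eta|>1}\|Be_\eta\|^2d\eta .$$

We have $\|Au\|\le\|\nabla u\|_{L^2(\Omega)}$ on $H^1(\Omega)$. So for each $f\in L^2(\Omega)$ there is a vector field $\Phi\in L^2(\Omega)^d$ with $\|\Phi\|\le\|f\|$ and $\langle Au,f\rangle=\langle\nabla u,\Phi\rangle$ for all $u\in H^1(\Omega)$. By Plancherel,
$$\int|\eta|^{-2}|\langle Ae_\eta,f\rangle|^2d\eta\le\|f\|^2.$$
Also $\int|\langle Be_\eta,Be_\xi\rangle|^2d\xi\le\|Be_\eta\|^2$, because $\|B\|\le1$. Hence (3) yields
$$\iint_{|\xi|<1<|\eta|}\frac{(\xi\cdot\eta-1)^2}{|\eta|^2}\,|\widehat{1_\Omega}(\eta-\xi)|^2\,d\xi\,d\eta\le2\mathcal D .$$
Restrict to $\eta=\xi+p$ with $|p|>3$, so that $1<|\eta|<2|p|$. By parity,
$$\int_{|\xi|<1}(\xi\cdot p+|\xi|^2-1)^2d\xi\ge\int_{|\xi|<1}(\xi\cdot p)^2d\xi=c|p|^2.$$
Thus $c\Theta\le\mathcal D$.

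**Step 4: conclusion.** For $\gamma>1$,
$$\operatorname{Tr}(\lambda-H)_+^\gamma=\gamma(\gamma-1)\int_0^\lambda(\lambda-t)^{\gamma-2}\operatorname{Tr}(t-H)_+\,dt .$$
So the relative gain is at least $c$ times the average of $m_\Omega(t)$ against the probability density proportional to $(\lambda-t)^{\gamma-2}t^{1+d/2}$. This density has mean at most $(2+d/2)\lambda/\gamma$. By Jensen's inequality and the monotonicity properties of $m_\Omega$, the average is at least $m_\Omega(\lambda/\gamma)/(2+d/2)$.

For the lower bound on $m_\Omega$, scale to $s=1$. Then apply Lemma 5(a) with the smallest $\rho\ge1$ such that $|B(0,\rho)|\ge2V$. ∎

We record the following consequence:
$$\pm\int_0^s\sigma\ge c\,m\,s^{1+d/2}\qquad(0\le s\le1).\tag{4}$$
By the layer-cake formula, (4) implies, for bounded nonincreasing $\omega\ge0$,
$$\pm\int_0^1\sigma\omega\,ds\ge c\,m\int_0^1s^{d/2}\omega\,ds .\tag{5}$$

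## 4. An intermediate operator

Let $R_\Omega=1_\Omega R1_\Omega$, acting on $L^2(\Omega)$. It is injective and $0\le R_\Omega\le1$. Put
$$\tilde H=R_\Omega^{-1}-1 .$$
This is a nonnegative self-adjoint extension of $-\Delta|_{C_c^\infty(\Omega)}$, because $R_\Omega(1-\Delta)u=u$ for $u\in C_c^\infty(\Omega)$. Let $\tilde n$ be its counting function divided by $V$, and let $\tilde\sigma=\tilde n-w$.

The formula
$$\langle f,R_\Omega f\rangle=\sup_{u\in H^1(\mathbb R^d)}\Big(2\operatorname{Re}\langle f,u\rangle-\|u\|_{H^1(\mathbb R^d)}^2\Big)$$
shows that $(1+H^D)^{-1}\le R_\Omega\le(1+H^N)^{-1}$. Hence
$$\pm(n-\tilde n)\ge0 .\tag{6}$$

The kernel of $R_\Omega^d$ lies between $0$ and the $d$-fold convolution $G^{*d}(x-y)$, and $G^{*d}\in L^2$. So $R_\Omega$ is compact. Let $(u_j)$ be an orthonormal eigenbasis, with $R_\Omega u_j=X_ju_j$. Bessel's inequality gives
$$\sum_{X_j\ge1/5}|u_j(x)|^2\le5^{2d}\|G^{*d}\|_2^2 .\tag{7}$$
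In particular $\tilde n(2)\le C$.

**Lemma 6.** Let $d\ge2$.

(a) For every interval $I\subset[0,2]$, we have $\left|\int_I\tilde\sigma\,ds\right|\le Cm|I|^{1/2}$.

(b) If $E\subset(-\infty,2)$ is a union of at most $k$ intervals, then the Stieltjes measure $d\tilde\sigma$ satisfies $|d\tilde\sigma(E)|\le C(km)^{2/3}$.

*Proof.* Put $Y(\xi)=(1+|\xi|^2)^{-1}$. Since $d\ge2$, the image of $d\xi$ under $Y$ has bounded density on $[1/5,1]$.

Let $F$ be Lipschitz and compactly supported in $(1/4,\infty)$, with $F'$ of bounded variation. We claim that
$$\Big|\frac1V\sum_jF(X_j)-\int F(Y)\,d\xi\Big|\le Cm\Big(\|F\|_\infty+\big(\|F\|_\infty\operatorname{Var}F\cdot\|F'\|_\infty\operatorname{Var}F'\big)^{1/4}\Big).\tag{8}$$

*Hilbert–Schmidt bounds.* Let $\psi=1_{[1/5,1]}$ and $h=1_{\Omega^c}(G*1_\Omega)$. Then $0\le h\le1$ and $\int h=Vm$. Define $K:L^2(\Omega)\to L^2(\Omega^c)$ by $Ku=h^{-1/2}\,G*u$. Then
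$$h^{1/2}Ku_j=(R-X_j)u_j\quad\text{on }\mathbb R^d.$$
By Cauchy–Schwarz, $|Ku|^2\le G*|u|^2$ on $\Omega^c$. Using (1) and (7), we get
$$\|K\|\le1,\qquad\sum_j\psi(X_j)\|Ku_j\|^2\le CVm .\tag{9}$$
For $f\in L^2(\mathbb R)$ we also have
$$\|h^{1/2}(\psi f)(R)\|_{HS}^2=Vm\int|\psi f|^2(Y)\,d\xi\le CVm\|f\|_2^2 .\tag{10}$$

*Reduction.* Consider the measure $d\pi=|\hat u_j(\xi)|^2d\xi$ on pairs $(j,\xi)$, and write $X=X_j$. The marginals of $\pi$ are counting measure and $V\,d\xi$. So the left side of (8) is
$$V^{-1}\Big|\int(F(Y)-F(X))\,d\pi\Big|.$$
By (9) and (10),
$$\int(X-Y)^2(\psi(X)+\psi(Y))\,d\pi=\sum_j\psi(X_j)\|h^{1/2}Ku_j\|^2+\|\psi(R)h^{1/2}K\|_{HS}^2\le CVm .$$
If $\psi(X)\psi(Y)=0$ and $F(X)\ne F(Y)$, then one of $X,Y$ exceeds $1/4$ and the other is below $1/5$. This region therefore contributes at most $CVm\|F\|_\infty$ to the integral.

*The main region.* We use a Fourier representation of divided differences, familiar from the theory of operator Lipschitz functions [Pe]. Suppose first that $F$ is smooth, and write $F(y)=\int a(\tau)e^{i\tau y}d\tau$. From
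$$e^{i\tau y}-e^{i\tau x}=i(y-x)\int_0^\tau e^{i(\tau-t)y}e^{itx}dt$$
we obtain
$$F(y)-F(x)=(y-x)\int_{\mathbb R}F_t(y)e^{itx}dt,\qquad F_t(y)=i\operatorname{sgn}(t)\int_{\tau/t>1}a(\tau)e^{i(\tau-t)y}d\tau .$$
Consequently,
$$\int\psi(X)\psi(Y)(F(Y)-F(X))\,d\pi=\int_{\mathbb R}\sum_j\psi(X_j)e^{itX_j}\big\langle h^{1/2}(\psi\overline{F_t})(R)u_j,\,Ku_j\big\rangle\,dt .$$
By Cauchy–Schwarz, (9) and (10), the modulus of this expression is at most
$$CVm\int_{\mathbb R}\|F_t\|_2\,dt\le CVm\int_0^\infty\Big(\int_{|\tau|>t}|a|^2d\tau\Big)^{1/2}dt .$$
Mollification does not increase $|a|$, so this bound extends to all $F$ as in the claim.

By Plancherel,
$$\int_{|\tau|>t}|a|^2d\tau\le C\sup_{|z|\le1/t}\|F(\cdot+z)-F\|_2^2\le Ct^{-1}\|F\|_\infty\operatorname{Var}F .$$
The same argument applied to $F'$ bounds this tail by $Ct^{-3}\|F'\|_\infty\operatorname{Var}F'$. Integrating the square root of the smaller bound proves (8).

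*Proof of (a).* Put $F(y)=|I\cap(1/y-1,\infty)|$ for $0<y\le1$, and $F(y)=|I|(2-y)_+$ for $y>1$. The left side of (8) is then $|\int_I\tilde\sigma|$. We have $\|F\|_\infty+\operatorname{Var}F\le C|I|$ and $\|F'\|_\infty+\operatorname{Var}F'\le C$, which gives (a).

*Proof of (b).* Let $E'\subset(1/3,1]$ be the image of $E\cap[0,2)$ under $s\mapsto1/(1+s)$. For $0<u\le1/20$,
$$\min\{1,\operatorname{dist}(\cdot,\mathbb R\setminus E')/u\}\le1_{E'}\le(1-\operatorname{dist}(\cdot,E')/u)_+ .$$
Applying (8) to the two outer functions gives
$$|d\tilde\sigma(E)|\le Cku+Cm\sqrt{k/u}.$$
Take $u=m^{2/3}k^{-1/3}/20$. ∎

## 5. Products of two factors

Consider left-continuous functions that vanish on $(-\infty,0]$ and have bounded variation on $[0,1]$. For two such functions put
$$f\star g=(df\otimes dg)\{x+y<1\}=\int_{[0,1)}f(1-s)\,dg(s).$$
This pairing is symmetric. It is nonnegative if $f\ge0$ and $g$ is nondecreasing. It satisfies $|f\star g|\le\sup|f|\operatorname{Var}g$, with both quantities taken on $[0,1]$.

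Separation of variables gives
$$N_{\Omega_1\times\Omega_2}(1)=V_1V_2\;n_1\star n_2,\qquad W_{\Omega_1\times\Omega_2}(1)=V_1V_2\;w_1\star w_2 .$$
If a factor has an infinite Neumann count at the energy considered, then so does the product, and there is nothing to prove. We exclude this case from now on.

For $d_2\ge2$ we have $f\star w_2=\int_0^1f(s)w_2'(1-s)\,ds$, and the weight is bounded and nonincreasing. So, for $d_1,d_2\ge2$, Lemma 6(a) gives
$$|\tilde\sigma_1\star w_2|\le Cm_1,\qquad|w_1\star\tilde\sigma_2|\le Cm_2 .\tag{11}$$

Let $v_f(k)$ be the supremum of $\sum_{j\le k}|df(I_j)|$ over disjoint intervals $I_1,\dots,I_k\subset[0,1)$. Grouping the intervals by sign, Lemma 6(b) and (7) give
$$v_{\tilde\sigma}(k)\le C\min\{1,(km)^{2/3}\}.\tag{12}$$

**Lemma 7** (after Young [Yo]). $\displaystyle|f\star g|\le\sum_{k\ge1}k^{-2}v_f(k)v_g(k)$.

*Proof.* For a partition $0=s_0<\dots<s_{k+1}=1$, put
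$$S=\sum_j(f(s_j)-f(s_{j-1}))\,g(1-s_j).$$
Deleting an interior point $s_j$ changes $S$ by
$$|f(s_j)-f(s_{j-1})|\cdot|g(1-s_j)-g(1-s_{j+1})|$$
in absolute value. By the AM–GM inequality, this is at most $v_f(k)v_g(k)/k^2$ for some $j$. Delete points in this way until the partition is trivial, when $S=0$. This bounds $|S|$ by the series. Along dyadic partitions, $S\to f\star g$ by dominated convergence. ∎

**Corollary 8.** For any domains with $d_1,d_2\ge2$ and any $s>0$,
$$\pm\left(\frac{N_{\Omega_1\times\Omega_2}(s)}{W_{\Omega_1\times\Omega_2}(s)}-1\right)\ge-C\big(m_{\Omega_1}(s)+m_{\Omega_2}(s)\big).$$

*Proof.* Scale to $s=1$. By (6), $\pm(n_1\star n_2-\tilde n_1\star\tilde n_2)\ge0$. Expand
$$\tilde n_1\star\tilde n_2-w_1\star w_2=\tilde\sigma_1\star w_2+w_1\star\tilde\sigma_2+\tilde\sigma_1\star\tilde\sigma_2 .$$
Use (11) for the first two terms. By Lemma 7 and (12), the modulus of the last term is at most
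$$C\sum_kk^{-2}\min\{1,(k(m_1+m_2))^{4/3}\}\le C(m_1+m_2).\qquad∎$$

## 6. Proof of Theorem 2

In this section constants depend only on $d$, and not on $M$.

By scaling, it suffices to prove (P) at $\lambda=M$. Order the factors so that $m_1\le\dots\le m_M$, and put $\mu=m_2\in(0,1)$. Let $\gamma_j=(d_1+\dots+d_j)/2$, so that $j\le\gamma_j\le jd/2$. Define
$$f_j(s)=\frac{N_{\Omega_1\times\dots\times\Omega_j}(s)}{L_{0,2\gamma_j}V_1\cdots V_j}.$$
We must show that $\pm(f_M(M)-M^{\gamma_M})\ge0$.

For $i=1,2$ we have $m_{\Omega_i}(s)\le(1+1/s)\mu$. Corollary 8 therefore gives
$$\pm(f_2(s)-s^{\gamma_2})\ge-A\mu\,(s^{\gamma_2}+s^{\gamma_2-1})$$
with $A=A(d)$. Hence there is $C_0=C_0(d)$ such that, for all real $s$,
$$f_2^D(s)\le e^{C_0\mu}(s+C_0\mu)_+^{\gamma_2},\qquad f_2^N(s)\ge e^{-C_0\mu}(s-C_0\mu)_+^{\gamma_2}.\tag{13}$$
For the Neumann bound, use $f_2^N(s)\ge(1-A\mu)(s-2A\mu)_+^{\gamma_2}$ if $A\mu\le1/2$, and use (2) otherwise.

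Separation of variables gives
$$f_j(s)=\frac{\operatorname{Tr}f_{j-1}(s-H_j)}{L_{\gamma_{j-1},d_j}V_j}.$$
Assume $M\ge\max\{4,2C_0\}$ and $s\le M$. Starting from (13), apply Theorem 3 successively for $j=3,\dots,M$. Step $j$ keeps the shift in (13) and raises the exponent to $\gamma_j$. It multiplies the prefactor by
$$1\pm c\,m_{\Omega_j}(2M/\gamma_{j-1}).$$
At least $M/3$ indices satisfy $j\ge M/2+1$. For these, $m_{\Omega_j}(2M/\gamma_{j-1})\ge m_{\Omega_j}(4)\ge\mu/4$. Therefore
$$\frac{f_M^D(M)}{M^{\gamma_M}}\le e^{C_0\mu}(1-c\mu)^{M/3}\Big(1+\frac{C_0\mu}M\Big)^{Md/2}\le e^{(C-c'M)\mu},$$
$$\frac{f_M^N(M)}{M^{\gamma_M}}\ge e^{-C_0\mu}(1+c\mu)^{M/3}\Big(1-\frac{C_0\mu}M\Big)^{Md/2}\ge e^{(c'M-C)\mu}.$$
Both inequalities in (P) follow once $M\ge C/c'$. ∎

## 7. Proof of Theorem 1

### 7.1 The interior Weyl law

For $r\ge1$, put $Z=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le r\}$ and $\delta=|Z|/V$. By (1),
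$$m\le\delta+C/r.\tag{14}$$
The next lemma is a standard consequence of finite propagation speed; compare [Sa]. We include a proof because $\tilde H$ has a nonlocal boundary condition.

**Lemma 9.** Let $H$ be any nonnegative self-adjoint extension of $-\Delta|_{C_c^\infty(\Omega)}$, with normalized counting function $n$. Put $b(s)=V^{-1}\operatorname{Tr}\big(1_Z1_{[0,s)}(H)1_Z\big)\in[0,\infty]$. Then $b$ is nondecreasing, and
$$n(s)=(1-\delta)w(s)+b(s)+O(1/r)\qquad(0\le s\le2).$$
The implied constant depends only on $d$.

*Proof.* Let $U=\Omega\setminus Z$. For $u\in C_c^\infty(U)$ and $|t|\le r$, the free wave $\cos(t\sqrt{-\Delta})u$ lies in $C_c^\infty(\Omega)$. By uniqueness for the abstract wave equation, it equals $\cos(t\sqrt H)u$. Hence
$$1_Uf(\sqrt H)1_U=1_Uf(\sqrt{-\Delta})1_U$$
for every even Schwartz function $f$ with Fourier support in $[-r,r]$. This operator has trace $|U|\int f(|\xi|)\,d\xi$.

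Choose an even Schwartz probability density $\chi$ with Fourier support in $[-1,1]$. Let $\Phi(y)=\int_{|y|}^\infty\chi$. Since $\Phi$ is positive and decreasing in $|y|$, we have $\Phi\le\Psi:=C\,\Phi*\chi$ for a suitable $C$. With $I=(-\sqrt s,\sqrt s)$, it follows that
$$\big|1_I-1_I*r\chi(r\,\cdot)\big|(x)\le\Psi(r(x-\sqrt s))+\Psi(r(x+\sqrt s)).$$
So $1_I$ lies between two functions $f$ of the above type, and their difference has integral $O(1/r)$ against $|x|^{d-1}dx$. Taking traces gives
$$\operatorname{Tr}\big(1_U1_{[0,s)}(H)1_U\big)=|U|\big(w(s)+O(1/r)\big).\qquad∎$$

### 7.2 Regularizing the second factor

Let $d_1,d_2\ge2$. Apply Lemma 9 on $\Omega_2$ to $H$ and to $\tilde H$, obtaining functions $b$ and $\tilde b$. From now on $\delta$ refers to $\Omega_2$. Put $\mu=m_2+1/r$ and assume $\mu\le1$.

The difference $n_2-\tilde n_2$ may be much larger than $m_2$, for example when $\Omega_2$ has many cracks. By (6) it has the favourable sign, so we keep only a controlled part of it.

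**Lemma 10.** There is a nondecreasing left-continuous function $b^*$, vanishing on $(-\inf ty,0]$, such that $n^*=(1-\delta)w_2+b^*$ and $\sigma^*=n^*-w_2$ satisfy:

(a) $\pm(n_2-n^*)\ge-C/r$ on $[0,1]$;

(b) $\pm\,w_1\star\sigma^*\ge cm_2-C/r$;

(c) $v_{\sigma^*}(k)\le C\min\{(k\mu)^{1/2},\ \delta+\mu^{1/2}\}$.

*Proof.* Let $(p,q)=(b,\tilde b)$ in the Neumann case and $(p,q)=(\tilde b,b)$ in the Dirichlet case. Then, on $[0,1]$,
$$p-q=\pm(n_2-\tilde n_2)+O(1/r).\tag{15}$$
For $\beta\ge0$ define
$$\zeta=(\min\{p,\beta\}-q)_+,\qquad b^*=\tilde b\pm\zeta .$$
In the Neumann case $b^*=\max\{\tilde b,\min\{b,\beta\}\}$. In the Dirichlet case $b^*=\min\{\tilde b,\ b+(\tilde b-\beta)_+\}$. Both functions are nondecreasing, and
$$n^*=\tilde n_2\pm\zeta+O(1/r)\quad\text{on }[0,2].\tag{16}$$
Since $\zeta\le(p-q)_+$, part (a) follows from (6), (15) and (16).

*Choice of $\beta$.* We will fix $u\in(0,1/2)$ and then $\Lambda>0$, both depending only on the dimensions. Take $\beta=p(1-u)$ if this gives $\int_0^2\zeta\le\Lambda\mu$. Otherwise, by continuity, choose $\beta<p(1-u)$ with $\int_0^2\zeta=\Lambda\mu$.

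*Proof of (b).* Put $\omega(s)=w_1'(1-s)$.

In the first case, $\zeta\ge p-q$ on $[0,1-u]$. By (15), (16), (5) and Lemma 6(a),
$$\pm w_1\star\sigma^*\ge\pm\int_0^{1-u}\sigma_2\omega\ \pm\int_{1-u}^1\tilde\sigma_2\omega-\frac Cr\ge(c-Cu^{1/2})m_2-\frac Cr .$$
The constants here do not depend on $u$. Fix $u$ so that $Cu^{1/2}\le c/2$.

In the second case, $\zeta=(\beta-q)_+$ is nonincreasing on $[1-u,2]$. Hence $\int_0^{1-u/2}\zeta\ge u\Lambda\mu/4$. By (16) and (11),
$$\pm w_1\star\sigma^*\ge\tfrac14\,\omega(1-u/2)\,u\Lambda\mu-C\mu .$$
Fix $\Lambda$ so that the right side is at least $\mu$.

*Proof of (c).* By (16), the function $z=n^*-\tilde n_2$ satisfies $\|z\|_{L^1(-1,2)}\le C\mu$.

Let $E\subset[0,1)$ be a union of at most $k$ intervals, and let $E_t$ be its open $t$-neighbourhood. Put $t_0=(\mu/k)^{1/2}\le1$. For almost every $t\in(0,t_0)$,
$$|dz(E_t)|\le\sum_{x\in\partial E_t}|z(x)|.$$
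By the coarea formula, the right side has integral at most $C\mu$ over $(0,t_0)$. So $|dz(E_t)|\le C\mu/t_0$ for some such $t$. Since $n^*$ is nondecreasing, Lemma 6(b) gives
$$dn^*(E)\le dn^*(E_t)\le dw_2(E)+Ckt_0+C(k\mu)^{2/3}+C\mu/t_0 .$$
The inner sets $\{\operatorname{dist}(\cdot,\mathbb R\setminus E)>t\}$ give the matching lower bound in the same way. Thus $v_{\sigma^*}(k)\le C(k\mu)^{1/2}$ when $k\mu\le1$.

In particular $|\sigma^*(1)|\le C\mu^{1/2}$. Since $\sigma^*=b^*-\delta w_2$, its total variation on $[0,1]$ is at most
$$\sigma^*(1)+2\delta w_2(1)\le C(\delta+\mu^{1/2}).$$
This gives the second bound in (c), and also the first bound when $k\mu>1$. ∎

### 7.3 The main inequality

**Proposition 11.** There is $\delta_0=\delta_0(d_1,d_2)>0$ such that, if $\delta+1/r\le\delta_0$, then for every domain $\Omega_1$
$$\pm(n_1\star n_2-w_1\star w_2)\ge c(m_1+m_2)-C/r .$$

*Proof.* Let $\bar n_1=\min\{n_1,C_1\}$, where the dimensional constant $C_1$ exceeds both $\tilde n_1(1)$ and $w_1(1)+1$. In the Dirichlet case $\bar n_1=n_1$ on $[0,1]$.

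In both cases $g=\pm(\bar n_1-\tilde n_1)\ge0$ on $[0,1]$. Also, (4) holds for $\bar n_1-w_1$, because this function is at least $1$ wherever the truncation acts. By (5),
$$\pm(\bar n_1-w_1)\star w_2\ge cm_1 .\tag{17}$$

Lemma 10(a) gives $\pm n_1\star n_2\ge\pm\bar n_1\star n^*-C/r$. Since $b^*$ is nondecreasing, $g\star n^*\ge(1-\delta)\,g\star w_2$. Therefore
$$\begin{aligned}\pm(\bar n_1\star n^*-w_1\star w_2)&=g\star n^*\pm\tilde\sigma_1\star n^*\pm w_1\star\sigma^*\\&\ge\pm(1-\delta)(\bar n_1-w_1)\star w_2\ \pm\delta\,\tilde\sigma_1\star w_2\ \pm w_1\star\sigma^*-|\tilde\sigma_1\star\sigma^*| .\end{aligned}$$
By (17), (11) and Lemma 10(b), the first three terms sum to at least
$$(c-C\delta)m_1+cm_2-C/r.$$

For the last term put $\eta=\delta+\mu^{1/2}$. Apply Lemma 7 with (12) and Lemma 10(c), and split the sum at $k=\eta^2/\mu\ge1$:
$$|\tilde\sigma_1\star\sigma^*|\le C\sum_k\frac{(km_1)^{2/3}\min\{(k\mu)^{1/2},\eta\}}{k^2}\le C\eta^{1/3}m_1^{2/3}\mu^{1/3}\le C\eta^{1/3}\Big(m_1+m_2+\frac1r\Big).$$
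By (14), $\mu\le C\delta_0$ and $\eta\le C\delta_0^{1/2}$. Choosing $\delta_0$ small finishes the proof. ∎

### 7.4 Conclusion

The hypotheses of Theorem 1 are scale invariant, so take $\lambda=1$. Put $\rho=\varepsilon^{1/(2d_1)}r$. Then
$$|\Omega_1\cap B(x,\rho)|\le\sqrt\varepsilon\,|B(x,\rho)|\qquad\text{for all }x.$$

Suppose $\rho\le1$. For small $\varepsilon$, Lemma 5(b) gives $N^D_\Omega(1)=0$. Together with (2), it also gives
$$n_1^N\star n_2^N\ge n_1^N(1/2)\,n_2^N(1/2)\ge c/\sqrt\varepsilon\ge2\,w_1\star w_2 .$$

Suppose $\rho>1$. Then $\delta+1/r\le\varepsilon+\varepsilon^{1/(2d_1)}\le\delta_0$ for small $\varepsilon$. Lemma 5(a) gives $m_1\ge c/\rho$. By Proposition 11, for small $\varepsilon$,
$$\pm(n_1\star n_2-w_1\star w_2)\ge\frac{c\,\varepsilon^{-1/(2d_1)}-C}{r}\ge\frac{w_1\star w_2}{r}.$$
This proves Theorem 1. ∎

## 8. Proof of Proposition 4

We use Weyl's law and the case $\gamma=1/2$ of [FL1, Theorem 1.1]. For bounded Lipschitz $\Omega$ and either boundary condition, that theorem implies
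$$\operatorname{Tr}(\lambda-H)_+^{1/2}=L_{1/2,d}|\Omega|\lambda^{(d+1)/2}+O_\Omega(\lambda^{d/2})\qquad(\lambda\to\infty).$$

Put $\ell=\sqrt\lambda$ and $L=a\ell$. We work at energy $1$ with $\Omega_1=(0,L)$ and $\Omega_2=\ell\Omega$. If $L$ is below a small dimensional constant $L_0$, then Lemma 5(b) applies as in §7.4. So assume $L\ge L_0$, which gives $\ell\ge L_0/a$.

Expand
$$n_1\star n_2-w_1\star w_2=\sigma_1\star w_2+w_1\star\sigma_2+\sigma_1\star\sigma_2 .$$
Theorem 3 and (5) give $\pm\sigma_1\star w_2\ge c/L$. The quoted estimate gives $|w_1\star\sigma_2|\le C_\Omega/\ell=C_\Omega a/L$.

For the last term, the explicit spectrum of an interval gives $|\sigma_1|\le1/L$ and $\operatorname{Var}\sigma_1\le C$ on $[0,1]$. Fix $t>0$ and apply Lemma 9 with $r=t\ell$. Then
$$\sigma_2=b-\delta w_2+O(1/r),$$
where $\delta=\delta(t)$ is independent of $\ell$ and tends to $0$ with $t$. Weyl's law gives $b(1)\le C\delta+o(1)$ as $\ell\to\infty$. Hence
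$$|\sigma_1\star\sigma_2|\le\frac CL\Big(\delta(t)+o(1)+\frac at\Big).$$
Choose $t$ small and then $a$ small. The gain $c/L$ then dominates both errors. ∎
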